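# Néron's local height formula from the lemmas of Gauss and Liouville

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jong and Shokrieh proved that the correction term in Néron's formula for a canonical local height is a normalized tropical theta function. Their proof uses Mumford's projective models and regular refinements of them. We prove the same theorem without constructing any model. The proof consists of two short arguments about invertible functions on the Raynaud extension.

## 1. Introduction

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$ and fraction field $F$. Write $v=-\log|\cdot|$, normalized by $v(\pi)=1$. Let $A/F$ be an abelian variety with split semi-abelian reduction. Let $\mathcal N$ be its Néron model, $\Phi_{\mathcal N}$ the component group, and $\operatorname{sp}\colon A(F)\to\Phi_{\mathcal N}$ the specialization map.

Let $L$ be a rigidified ample line bundle on $A$ with canonical metric $\|\cdot\|_L$. Let $s\ne0$ be a global section with divisor $D$, and let $\overline D$ be the thickening of $D$, that is, its closure in $\mathcal N$ with multiplicities. For $x\in A(F)\setminus|D|$, the intersection multiplicity with $\overline D$ is
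$$\mathbf i(x,D)=v(g(x)),$$
where $g$ is a local equation of $\overline D$ at the reduction of $x$.

A theta function $f$ for $s$ has a normalized tropicalization $\|f_{\rm trop}\|$, which is a function on the skeleton $\Sigma\supset\Phi_{\mathcal N}$. The definitions are recalled in §2.

**Theorem** ([dJS, Theorem A]). *Let $N$ be a positive integer with $N\cdot\Phi_{\mathcal N}=0$.*

1. *On $\Phi_{\mathcal N}$, the function $\|f_{\rm trop}\|$ takes values in $\frac1{2N}\mathbb Z$.*
2. *For every $x\in A(F)\setminus|D|$,*
$$-\log\|s(x)\|_L=\mathbf i(x,D)+\|f_{\rm trop}\|(\operatorname{sp}x).$$

### Previous results

Néron [Né] proved that a canonical local height differs from $\mathbf i(x,D)$ by a function of $\operatorname{sp}x$, and bounded its denominators. Moret-Bailly [MB, III.1] expressed this function through a cubical extension of $L^{\otimes2N}$ to $\mathcal N$. Turner, Hindry and Werner obtained special cases of the description by theta functions (see the introduction of [dJS]).

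The theorem in full is due to de Jong and Shokrieh. Their proof uses:

- (a) Mumford's construction, applied to the polyhedral decomposition defined by $f_{\rm trop}$;
- (b) Gubler's descriptions of the metric and the skeleton of a Mumford model [Gu];
- (c) Künnemann's regular refinements of Mumford models, and the open immersion of $\mathcal N$ into them [Kü];
- (d) a formula for the canonical metric, taken from Gubler and Künnemann [GK, Example 8.15].

### What is new

The new contribution is the proof. We replace (a), (b) and (c) by one application of Gauss's lemma on an affine open set (Proposition 1). We also prove (d) directly, from Liouville's theorem and Tate's doubling argument (Proposition 2). These tools are classical. On classical points, formula (d) goes back to Hindry and Werner.

One could instead start from the theorem of Néron or Moret-Bailly and try to identify its constants. That would take constancy on components as an input. We use neither theorem, and we recover Néron's in the present setting. We use no lemma of [dJS]. Our inputs are the foundational facts that define the objects in the statement.

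I could not search the literature, so the claim of simplicity is a comparison with the arguments just described, which are the ones I know.

## 2. The objects in the statement

Groups are written additively. A hat denotes $\pi$-adic completion, and a subscript $\eta$ denotes the Berkovich generic fibre. A *frame* of a line bundle is a nowhere vanishing section.

We analytify over $F$, whereas [dJS] analytifies over a completed algebraic closure. All the data are defined over $F$, and this base change does not alter the values in the theorem.

### 2.1. Uniformization

See [BL], [Be, §6.5] and [FC, Chapters II–III]. The Raynaud extension
$$0\to\mathcal T\to\mathcal E\xrightarrow{q}\mathcal B\to0$$
is an extension of an abelian $R$-scheme by a split torus. By construction it comes with an isomorphism $\widehat{\mathcal E}\cong\widehat{\mathcal N^0}$, where $\mathcal N^0$ is the identity component.

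Write $T,E,B$ for the generic fibres. Let $X$ be the character group of $T$, with characters $\chi^u$, and put $X^*=\operatorname{Hom}(X,\mathbb Z)$. The tropicalization map $\operatorname{val}\colon E^{\rm an}\to X^*_{\mathbb R}$, given in coordinates in §2.3, is a continuous homomorphism. It satisfies $\operatorname{val}^{-1}(0)=\widehat{\mathcal E}_\eta$ and $\operatorname{val}E(F)=X^*$.

The uniformization theorem says that the generic fibre of $\widehat{\mathcal E}\cong\widehat{\mathcal N^0}$ extends to a homomorphism $p\colon E^{\rm an}\to A^{\rm an}$ inducing
$$A^{\rm an}=E^{\rm an}/Y,\qquad A(F)=E(F)/Y.$$
Here $Y\subset E(F)$ is a subgroup, which $\operatorname{val}$ identifies with a subgroup of finite index in $X^*$.

The skeleton is $\Sigma=X^*_{\mathbb R}/Y$. In the theorem, $\Phi_{\mathcal N}$ is identified with $X^*/Y$ by $\operatorname{sp}(p(z))\mapsto\operatorname{val}z$ [FC, Corollary III.8.2].

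### 2.2. The theta function

By [BL, Theorem 6.7] (see also [FRSS, §3]), $L$ is described by a triple $(M,\lambda,c)$. Here $M$ is the generic fibre of a rigidified line bundle $\mathcal M$ on $\mathcal B$, and there is an identification of rigidified bundles
$$H:=p^*L^{\rm an}=q^*M^{\rm an}.$$
The theta function is the section $f=p^*s$ of $H$.

The bundle $H$ carries two continuous metrics: the pull-back of the canonical metric of $L$, and the pull-back of the model metric of $\mathcal M$. We write them as $v_L=-\log\|\cdot\|_L$ and $v_M=-\log\|\cdot\|_M$.

The homomorphism $\lambda\colon Y\to X$ (called $\Phi$ in [dJS]) and the trivialization $c$ specify the automorphy factor by which $Y$ acts on $H$. We need only its absolute value. Put $c_{\rm trop}(y)=v_M(c(y))\in\mathbb Z$. With the sign conventions of [dJS] and [FRSS, Proposition 3.13], a nonzero vector $\alpha$ of $H$ over $z$ satisfies
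$$v_M(\alpha)=v_M(y\cdot\alpha)+c_{\rm trop}(y)+\langle\lambda y,\operatorname{val}z\rangle\qquad(y\in Y).\tag{1}$$

The cocycle condition reads
$$c_{\rm trop}(y+y')-c_{\rm trop}(y)-c_{\rm trop}(y')=\langle\lambda y,y'\rangle.$$
So there is a symmetric bilinear form on $X^*_{\mathbb R}$ with $[y,\nu]=\langle\lambda y,\nu\rangle$ for $y\in Y$. Moreover, $l(y)=2c_{\rm trop}(y)-[y,y]$ is a homomorphism $Y\to\mathbb Z$, which we extend linearly. The quadratic extension of $c_{\rm trop}$, called $c_{{\rm trop},\mathbb R}$ in [dJS], is
$$Q(\nu)=\tfrac12[\nu,\nu]+\tfrac12l(\nu).$$
Since $Q(\nu+y)-Q(\nu)=c_{\rm trop}(y)+\langle\lambda y,\nu\rangle$, equation (1) says that
$$\text{the metric }v_M+Q\circ\operatorname{val}\text{ on }H\text{ is }Y\text{-invariant}.\tag{2}$$

### 2.3. Tropicalization

Cover $\widehat{\mathcal B}$ by finitely many nonempty affine opens $\mathfrak V$ over which both $\mathcal M$ and the torsor $\widehat{\mathcal E}$ are trivial. With $V=\mathfrak V_\eta$, we obtain charts
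$$q^{-1}(V)\cong V\times T^{\rm an},\qquad\langle u,\operatorname{val}z\rangle=v(\chi^u(z)).$$

An analytic function on a chart is a convergent Laurent series $h=\sum_{u\in X}a_u\chi^u$ with $a_u\in\mathcal O(\mathfrak V)[1/\pi]$. The canonical section $\sigma$ of $\operatorname{val}$ is defined, independently of the chart, by
$$v\bigl(h(\sigma(\nu))\bigr)=\min_{u\in X}\bigl(\operatorname{ord}_\pi a_u+\langle u,\nu\rangle\bigr);\tag{3}$$
see [FRSS, §4.2]. Here $\operatorname{ord}_\pi a_u\in\mathbb Z\cup\{\infty\}$ is the $\pi$-adic order, which is $-\log$ of the supremum norm of $a_u$. One then defines
$$f_{\rm trop}(\nu)=v_M\bigl(f(\sigma(\nu))\bigr),\qquad\|f_{\rm trop}\|=f_{\rm trop}+Q.$$

By (3) and the ultrametric inequality, $f_{\rm trop}(\nu)$ is the minimum of $v_M(f)$ on $\operatorname{val}^{-1}(\nu)$. So (2) shows that $\|f_{\rm trop}\|$ is $Y$-periodic, and it descends to $\Sigma$.

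### 2.4. The canonical metric

For a line bundle $P$ and a real function $\varphi$ on a commutative group, put
$$\Delta P=[2]^*P\otimes P^{\otimes-3}\otimes[-1]^*P^{\otimes-1},\qquad\Delta\varphi=\varphi\circ[2]-3\varphi-\varphi\circ[-1].$$
By the theorem of the cube, $\Delta L$ and $\Delta M$ have unique frames $\tau_L$ and $\tau_M$ compatible with the rigidifications. For the induced metrics,
$$v_L(\tau_L)=0,\qquad v_M(\tau_M)=0.\tag{4}$$

The first equality follows from the defining properties of canonical metrics: they respect tensor products, pull-backs by homomorphisms, and rigidified isomorphisms ([BG, §9.5], [Gu, Example 3.7]). The second holds because, by the theorem of the cube over $R$, the frame $\tau_M$ extends to a frame of $\Delta\mathcal M$.

## 3. The proof

We compare both $\mathbf i(x,D)$ and $-\log\|s(x)\|_L$ with $v_M(f(z))$, where $z$ is any lift of $x$.

**Lemma (Gauss).** *Let $\operatorname{Spf}C$ be a smooth affine formal $R$-scheme with integral special fibre. If $w\in C[1/\pi]^\times$, then $v(w)$ is constant on $(\operatorname{Spf}C)_\eta$.*

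*Proof.* Write $w=\pi^mw_0$ and $w^{-1}=\pi^nw_1$ with $w_0,w_1\in C\setminus\pi C$. Since $C/\pi C$ is a domain, $w_0w_1\notin\pi C$. Hence $m+n=0$ and $w_0w_1=1$. Elements of $C$ have $v\ge0$ at every point, so $v(w_0)=0$ and $v(w)=m$ everywhere. ∎

**Proposition 1.** *Let $z\in E(F)$, $x=p(z)$ and $\nu=\operatorname{val}z$. If $x\notin|D|$, then*
$$\mathbf i(x,D)=v_M(f(z))-f_{\rm trop}(\nu).$$

*Proof.* Define $t\in T(F)$ by $\chi^u(t)=\pi^{\langle u,\nu\rangle}$. Then $z-t\in\widehat{\mathcal E}_\eta$. Two facts can be read off from (3):

- We have $t+\sigma(0)=\sigma(\nu)$, because translation by $t$ multiplies $\chi^u$ by $\pi^{\langle u,\nu\rangle}$.
- The point $\sigma(0)$ reduces to the generic point of the special fibre of $\mathcal E$. Indeed, a series with integral coefficients has $v>0$ at $\sigma(0)$ exactly when it is divisible by $\pi$.

Compose $\widehat{\mathcal E}\cong\widehat{\mathcal N^0}$ with translation by $p(t)\in A(F)=\mathcal N(R)$. This gives an open immersion $j\colon\widehat{\mathcal E}\to\widehat{\mathcal N}$ with generic fibre $e\mapsto p(t+e)$. Since $q(t+e)=q(e)$, on $\widehat{\mathcal E}_\eta$ we have $j^*L=q^*M$ and $j^*s=f(t+\cdot)$.

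Let $g$ be an equation of $\overline D$ on an open neighbourhood $\mathcal U\subset\mathcal N$ of the reduction of $x$. Then $s=g\beta$ for a frame $\beta$ of $L$ on $\mathcal U_F$. Choose an affine open $\operatorname{Spf}C\subset j^{-1}(\widehat{\mathcal U})$ that contains the reduction of $z-t$ and on which $q^*\mathcal M$ has a frame $\mu$. Its special fibre is integral, since that of $\mathcal E$ is smooth and connected. Its generic fibre $W$ contains both $z-t$ and $\sigma(0)$.

On $W$, the sections $j^*\beta$ and $\mu$ are frames of the same bundle. Thus $j^*\beta=w\mu$ with $w\in C[1/\pi]^\times$, and
$$f(t+\cdot)=(g\circ j)\,w\,\mu.$$
We have $v_M(\mu)=0$, so the Lemma gives a constant $m$ such that
$$v_M(f(t+e))=v\bigl(g(j(e))\bigr)+m\qquad\text{for all }e\in W.$$

Taking $e=z-t$ gives $v_M(f(z))=\mathbf i(x,D)+m$.

Now take $e=\sigma(0)$. Then $j(e)$ reduces to the generic point of a component of the special fibre of $\mathcal N$. The function $g$ is a unit there, because $\overline D$ has no vertical component. Hence $f_{\rm trop}(\nu)=m$. ∎

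**Proposition 2.** *As metrics on $H$, we have $v_L=v_M+Q\circ\operatorname{val}$.*

*Proof.* The difference $\varepsilon=v_L-v_M-Q\circ\operatorname{val}$ is a continuous real function on $E^{\rm an}$. By (2) it descends to the compact space $A^{\rm an}$, so it is bounded.

The frames $q^*\tau_M$ and $p^*\tau_L$ of $\Delta H$ agree at the origin. So $q^*\tau_M=h\cdot p^*\tau_L$ for an invertible analytic function $h$ with $h(0)=1$. Since $Q$ is a quadratic form plus a linear form, $\Delta Q=0$. Therefore (4) gives
$$v(h)=v_L(q^*\tau_M)-v_M(q^*\tau_M)=\Delta(\varepsilon+Q\circ\operatorname{val})=\Delta\varepsilon.$$
In particular, $v(h)$ is bounded.

We now apply Liouville's argument. Write $h=\sum a_u\chi^u$ on a chart. By (3), each $\operatorname{ord}_\pi a_u+\langle u,\nu\rangle$ is bounded below as $\nu$ ranges over $X^*_{\mathbb R}$. This forces $a_u=0$ for $u\ne0$. Thus $h$ is pulled back from an analytic function on $B^{\rm an}$, which is constant because $B$ is an abelian variety. So $h=1$ and $\Delta\varepsilon=0$.

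This says that $3\varepsilon=\varepsilon\circ[2]-\varepsilon\circ[-1]$. Hence $3\sup|\varepsilon|\le2\sup|\varepsilon|$, and $\varepsilon=0$. ∎

**Proof of the Theorem.** For part 1, let $\nu\in X^*$, so that $N\nu\in Y$. Formula (3), applied to $f$ on a chart, gives $f_{\rm trop}(\nu)\in\mathbb Z$. Also
$$2N\,Q(\nu)=\langle\lambda(N\nu),\nu\rangle+l(N\nu)\in\mathbb Z.$$
Hence $\|f_{\rm trop}\|(\nu)\in\frac1{2N}\mathbb Z$.

For part 2, lift $x$ to $z\in E(F)$ and put $\nu=\operatorname{val}z$, which represents $\operatorname{sp}x$. Propositions 2 and 1 give
$$-\log\|s(x)\|_L=v_M(f(z))+Q(\nu)=\mathbf i(x,D)+f_{\rm trop}(\nu)+Q(\nu).$$
The last two terms add up to $\|f_{\rm trop}\|(\operatorname{sp}x)$. ∎

## 4. Complement: principal polarizations

The proof of the main theorem is complete. The companion result [dJS, Theorem B], deduced there from [FRSS, Theorem 4.9], also follows quickly from §2.

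Suppose that $L$ defines a principal polarization. Then $\lambda$ is bijective and $[\cdot,\cdot]$ is positive definite. The normalized tropical Riemann theta function is
$$\|\Psi\|(\nu)=\tfrac12\min_{y\in Y}[\nu+y,\nu+y].$$

**Proposition 3.** *There are unique $\kappa\in\Sigma$ and $r\in\mathbb Q$ with $2\kappa\in X^*/Y$ and $\|f_{\rm trop}\|=\|\Psi\|(\cdot+\kappa)+r$.*

*Proof.* Write $f=\sum a_u\chi^u$ on a chart, and put $n_u=\sup_\nu\bigl(f_{\rm trop}(\nu)-\langle u,\nu\rangle\bigr)$. By (3),
$$f_{\rm trop}(\nu)\le n_u+\langle u,\nu\rangle\le\operatorname{ord}_\pi a_u+\langle u,\nu\rangle,$$
and hence $f_{\rm trop}(\nu)=\min_u(n_u+\langle u,\nu\rangle)$.

Periodicity of $\|f_{\rm trop}\|$ says that
$$f_{\rm trop}(\nu)-\langle\lambda y,\nu\rangle=f_{\rm trop}(\nu+y)+Q(y).$$
Taking suprema over $\nu$ gives $n_{\lambda y}=n_0+Q(y)$. Since $\lambda$ is onto and some $n_u$ is finite, $n_0$ is finite and
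$$\|f_{\rm trop}\|(\nu)=n_0+\min_{y\in Y}Q(\nu+y).$$
Setting $\nu=0$ shows that $n_0\in\mathbb Z$.

Define $k\in X^*_{\mathbb R}$ by $[\cdot,2k]=l$. Then $\langle\lambda y,2k\rangle=l(y)\in\mathbb Z$ for all $y\in Y$, so $2k\in X^*$. Completing the square gives
$$Q(\nu)=\tfrac12[\nu+k,\nu+k]-\tfrac12[k,k].$$
So we may take $\kappa=k\bmod Y$ and $r=n_0-\frac12[k,k]\in\mathbb Q$. Both are unique, because $r$ is the minimum of $\|f_{\rm trop}\|$ and $-\kappa$ is the only point of $\Sigma$ where it is attained. ∎
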